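\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\un}{\underline}

\title{On $(2m,m)$-choosable Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A graph is $(a,b)$-choosable if, from any lists of $a$ colours, one can choose $b$ colours at each vertex so that adjacent vertices receive disjoint sets. Voigt conjectured that bipartite $3$-choosable-critical graphs are $(2m,m)$-choosable for all even $m$. Meng, Puleo and Zhu found exactly which of them fail for $m=2$, and Xu and Zhu proved the conjecture for the others. We show that each of the failing graphs is $(2m,m)$-choosable if and only if $6$ divides $m$. This completes the determination of all pairs $(a,b)$ for which a given $3$-choosable-critical graph is $(a,b)$-choosable. We also prove that every $(4,2)$-choosable graph, critical or not, is $(4m,2m)$-choosable for every $m$, which answers the case $(4,2)$ of a question of Erd\H{o}s, Rubin and Taylor. Finally, we characterize the $2$-connected $(2m,m)$-choosable graphs for all $m\equiv\pm2\pmod{12}$.
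\end{abstract}
\maketitle

\section{Introduction}

An \emph{$a$-list assignment} $L$ of a graph $G$ gives each vertex $x$ a set $L(x)$ of $a$ colours. An \emph{$(L,b)$-colouring} chooses a $b$-subset $\phi(x)$ of each list so that adjacent vertices receive disjoint sets. If one exists for every $a$-list assignment, then $G$ is \emph{$(a,b)$-choosable}. When $b=1$ we say \emph{$a$-choosable}.

These notions are due to Erd\H{o}s, Rubin and Taylor~\cite{ERT}, who characterized the $2$-choosable graphs and asked whether $(a,b)$-choosability implies $(am,bm)$-choosability. Tuza and Voigt~\cite{TV} showed that it does for $(a,b)=(2,1)$. Conversely, for odd $m$, every $(2m,m)$-choosable graph is $2$-choosable~\cite{Voigt}. The general answer is negative. Counterexamples with $b=1$ were found for $a\ge4$ by Dvo\v{r}\'ak, Hu and Sereni~\cite{DHS}, and recently for $a=3$ by Hu and Li~\cite{HL} and by Gu and Xu~\cite{GX}.

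The minimal graphs that are not $2$-choosable are called \emph{$3$-choosable-critical}. Write $\Theta_{r_1,\dots,r_k}$ for the union of $k$ internally disjoint paths of lengths $r_1,\dots,r_k$ with the same two ends. Write $H*H'$ for any graph obtained by joining $H$ to $H'$ with a path, possibly of length $0$. Voigt~\cite{Voigt} showed that the $3$-choosable-critical graphs are the odd cycles and the members of the following two families.
\begin{itemize}
\item[$\mathcal G_2$:] the graphs $C_{2s}*C_{2t}$, $\Theta_{2,2s,2t}$ and $\Theta_{1,2s-1,2t-1}$ with $s,t\ge2$, and $K_{2,4}$.
\item[$\mathcal G_6$:] the graphs $\Theta_{r,s,t}$ with $r,s,t\ge3$ of equal parity, and $\Theta_{2,2,2,2t}$ with $t\ge2$.
\end{itemize}
She conjectured that all members of both families are $(2m,m)$-choosable for every even $m$.

Meng, Puleo and Zhu~\cite{MPZ} proved that the graphs in $\mathcal G_2$ are $(4,2)$-choosable and that those in $\mathcal G_6$ are not. Using a theorem of Alon, Tuza and Voigt~\cite{ATV}, they also obtained a very large constant $k$ such that all these graphs are $(4km,2km)$-choosable for every $m$. Xu and Zhu~\cite{XZ1} then proved Voigt's conjecture for $\mathcal G_2$, the case of $K_{2,4}$ being due to Tuza and Voigt~\cite{TV2}. In~\cite{XZ2}, Xu and Zhu showed that the graphs in both families are $(2m+1,m)$-choosable for every $m$, and that $C_{2t+1}$ is $(a,b)$-choosable exactly when $a/b\ge2+1/t$. What remains is to decide, for $m>2$, which graphs in $\mathcal G_6$ are $(2m,m)$-choosable. Our main theorem does this.

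\begin{theorem}\label{thm:main}
A graph in $\mathcal G_6$ is $(2m,m)$-choosable if and only if $6$ divides $m$.
\end{theorem}

Thus the constant $k$ of Meng, Puleo and Zhu can be taken to be $3$, and the admissible constants are exactly the multiples of $3$. Together with the results above, the theorem covers the whole range of parameters.

\begin{corollary}
Let $d\in\{2,6\}$. A graph in $\mathcal G_d$ is $(a,b)$-choosable if and only if either $a>2b$, or $a=2b$ and $d$ divides $b$.
\end{corollary}

Our method also applies to graphs that are not critical. The \emph{core} of a graph is what remains after vertices of degree $1$ are deleted one at a time for as long as possible. The following characterization was conjectured in~\cite{MPZ}.

\begin{theorem}[Cranston~\cite{Cranston}]\label{thm:cranston}
A connected graph is $(4,2)$-choosable if and only if its core is $2$-choosable, belongs to $\mathcal G_2$, or is one of the following \emph{exceptional} graphs:
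\begin{enumerate}[(a)]
\item $K_{2,3}$ with a new path of even length joining two of its vertices of degree $2$;
\item $K_{2,3}*C_{2s}$;
\item a $4$-cycle with an even cycle joined to each of two opposite vertices by a path, possibly of length $0$.
\end{enumerate}
\end{theorem}

In~\cite{MPZ} the exceptional graphs were found to be $(4,2)$-choosable by computer. We give a proof by hand that works for every even multiplicity. This settles the case $(4,2)$ of the question of Erd\H{o}s, Rubin and Taylor.

\begin{theorem}\label{thm:ert}
Every $(4,2)$-choosable graph is $(4m,2m)$-choosable for every positive integer $m$.
\end{theorem}

For $2$-connected graphs there is a converse in two residue classes.

\begin{theorem}\label{thm:twoconn}
Let $m\equiv\pm2\pmod{12}$. A $2$-connected graph is $(2m,m)$-choosable if and only if it is $(4,2)$-choosable.
\end{theorem}

Section~\ref{sec:systems} reduces our colouring problems to the choice of colours at two vertices, and Section~\ref{sec:lemmas} develops tools for making that choice. Section~\ref{sec:theta} proves the positive direction of Theorem~\ref{thm:main}, and Section~\ref{sec:exceptional} proves Theorem~\ref{thm:ert}. Section~\ref{sec:bad} constructs the list assignments that complete the proofs of Theorems~\ref{thm:main} and~\ref{thm:twoconn}. We end with a conjecture in Section~\ref{sec:conj}.

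\section{Paths and Systems}\label{sec:systems}

A \emph{strong minor} of $G$ is a graph obtained from a subgraph of $G$ by repeatedly deleting a vertex and identifying its neighbours. The next lemma goes back to~\cite{ERT,Voigt}.

\begin{lemma}[\cite{MPZ,Cranston}]\label{lem:minor}
Every strong minor of a $(2m,m)$-choosable graph is $(2m,m)$-choosable.
\end{lemma}

For the rest of this section, $m$ is even and $L$ is a $2m$-list assignment. For a function $w$ and a set $S$, we write $w(S)=\sum_{c\in S}w(c)$.

\begin{lemma}[\cite{MPZ}]\label{lem:path}
Let $P=v_1\dots v_q$ be a path with $q$ odd. There are sets $A,Y,Z$ satisfying
\begin{gather*}
A\cup Y\subseteq L(v_1),\qquad A\cup Z\subseteq L(v_q),\\
A\cap(Y\cup Z)=\emptyset,\qquad |A|+|Y|+|Z|\le2m,
\end{gather*}
with the following property. If $|S\cap L(v_1)|\le m$, $|T\cap L(v_q)|\le m$ and
\begin{equation}\label{eq:damage}
|Y\cap S|+|Z\cap T|+|A\cap(S\cup T)|\le m,
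\end{equation}
then $P$ has an $(L,m)$-colouring that avoids $S$ at $v_1$ and $T$ at $v_q$.
\end{lemma}

\begin{proof}
Sections 2 and 3 of~\cite{MPZ} give this statement, for their sets $A,\hat X_1,\hat X_q$, without the bound on $|A|+|Y|+|Z|$ and with $\max\{m,|A|+|Y|+|Z|-m\}$ on the right of~\eqref{eq:damage}. If the total size is $2m+j$ with $j>0$, delete $j$ elements. This lowers the left side of~\eqref{eq:damage} by at most $j$.
\end{proof}

The left side of~\eqref{eq:damage} is called the \emph{damage} in~\cite{MPZ}. We record such conditions in a form suited to induction.

\begin{definition}
A \emph{system of order $n$} consists of two $n$-sets of colours $L(u),L(v)$ and some \emph{links}, numbered $1,2,\dots$. Each link is a set of $n$ \emph{tokens}. Each token has a colour and is \emph{attached} to $u$, to $v$, or to both.

A pair $(S,T)$ with $S\subseteq L(u)$ and $T\subseteq L(v)$ \emph{hits} a token of colour $c$ if the token is attached to $u$ and $c\in S$, or is attached to $v$ and $c\in T$. The pair is a \emph{$d$-solution} if $|S|=|T|=d$ and it hits at most $d$ tokens of each link. We write $1$-solutions as pairs of colours.
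\end{definition}

A colour is \emph{common} if it belongs to $L(u)\cap L(v)$, and \emph{private} if it belongs to just one of the two lists. A token is \emph{idle} if $(L(u),L(v))$ does not hit it. The \emph{weight} $w_i(c)$ is the number of non-idle tokens of colour $c$ in link $i$, and $c$ \emph{lies in} link $i$ if $w_i(c)>0$. The \emph{total weight} of $c$ is $\sum_iw_i(c)$. Disregarding idle tokens, we say that link $h$ is
\begin{itemize}
\item \emph{short} if its tokens are attached to both $u$ and $v$, and $w_h\le1$;
\item \emph{long} if no two of its tokens of the same colour are attached to the same vertex;
\item a \emph{loop at $u$} if its tokens are attached to $u$ alone and $w_h\le2$, and similarly for $v$;
\item \emph{over} links $i$ and $j$ if its tokens are attached to both $u$ and $v$, and $w_h\le w_i+w_j$.
\end{itemize}
We need six types of system.
\begin{center}
\begin{tabular}{c|llll}
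type&link 1&link 2&link 3&link 4\\\hline
I&long&long&long&\\
II&short&short&short&long\\
III&short&short&short&over 1 and 2\\
IV&short&short&short&over 1 and 1\\
V&short&short&short&loop at $u$\\
VI&short&short&loop at $u$&loop at $v$
\end{tabular}
\end{center}

\begin{lemma}\label{lem:reduce}
Let $m$ be even. A graph $G$ is $(2m,m)$-choosable if every system of order $2m$ of the corresponding type has an $m$-solution. The types are I for $\Theta_{2r,2s,2t}$, II for $\Theta_{2,2,2,2t}$, and one of III--VI for each exceptional graph.
\end{lemma}

\begin{proof}
We choose two nonadjacent vertices $u,v$ and seek $S=\phi(u)$ and $T=\phi(v)$. A common neighbour $x$ of $u$ and $v$ gives the condition $|L(x)\cap(S\cup T)|\le m$, which is expressed by a short link. The interior of a $u,v$-path of even length gives~\eqref{eq:damage}. This is expressed by a long link, in which $Y$, $Z$ and $A$ supply the tokens attached to $u$, to $v$ and to both. Links with too few tokens are filled with idle ones. This handles the theta graphs.

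In the exceptional cases (a) and (b), let $u,v$ be the vertices of degree $3$ in $K_{2,3}$. Their common neighbours $x_1,x_2,x_3$ give three short links. In (a), apply Lemma~\ref{lem:path} to the new path, including its ends $x_1$ and $x_2$, with $S\cup T$ to be avoided at both ends. This gives a link over links $1$ and $2$, with weights $1_A+1_Y+1_Z$. The system has type III.

Now consider an even cycle joined to a vertex $x$ by a path. We claim that there is a function $w\colon L(x)\to\{0,1,2\}$ with sum $2m$ such that every $m$-set $\phi(x)$ with $w(\phi(x))\le m$ extends over the path and the cycle. If the path has length $0$, apply Lemma~\ref{lem:path} to the cycle minus $x$, restrict $1_A+1_Y+1_Z$ to $L(x)$, and increase it if necessary. Otherwise let $y$ be the next vertex of the path, with function $w'$ given by induction. Choose a bijection $\pi\colon L(x)\to L(y)$ fixing $L(x)\cap L(y)$ pointwise. Put $w=2-w'\circ\pi$ and $\phi(y)=L(y)-\pi(\phi(x))$. Then $\phi(y)$ is disjoint from $\phi(x)$ and $w'(\phi(y))=w(\phi(x))$. The claim follows.

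Hence (c) gives type VI, and (b) gives type V when the cycle is joined to $u$. Finally, suppose that in (b) the cycle is joined to $x_1$. Let link $4$ have $\omega(c)=2-w(c)$ tokens of each colour $c\in L(x_1)$, attached to both $u$ and $v$. This gives type IV. For an $m$-solution, the set $L(x_1)\cap(S\cup T)$ has size and $\omega$-weight at most $m$. Extend it to an $m$-subset $D$ of $L(x_1)$ by adding colours of least $\omega$-weight. Either all added colours have weight $0$, or all $m$ colours outside $D$ have positive weight. In both cases $\omega(D)\le m$. As $w(L(x_1)-D)=\omega(D)$, we may take $\phi(x_1)=L(x_1)-D$.
\end{proof}

\section{Technical Lemmas}\label{sec:lemmas}

A system is \emph{full} if it has no idle tokens. In each of the six types, the idle tokens can be replaced one by one with non-idle tokens without changing the type, provided that the short links are treated first. A solution of the new system solves the old one. So we may assume fullness when proving that solutions exist.

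Like Xu and Zhu~\cite{XZ1,XZ2}, we build solutions a few colours at a time. Given a $d$-solution $(S,T)$ with $d<n$, form a \emph{residual} system of order $n-d$ as follows. Delete $S$ from $L(u)$, delete $T$ from $L(v)$, and delete $d$ tokens from each link, including all that are hit.

\begin{lemma}\label{lem:residual}
A $d$-solution and a $d'$-solution of one of its residuals together form a $(d+d')$-solution. If the original system is full and has one of the types I--VI, then some residual has the same type.
\end{lemma}

\begin{proof}
The union hits at most $d$ deleted tokens and at most $d'$ other tokens in each link. The second statement needs proof only for types III and IV. There the colours in $S\cup T$ lose all their tokens. Next reduce link $4$ to $n-d$ tokens. As long as a short link has more than $n-d$ tokens, one of its colours does not lie in link $4$, and we delete that token.
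\end{proof}

We shall also use the fact that two $1$-solutions that differ both at $u$ and at $v$ form a $2$-solution.

\begin{lemma}\label{lem:short}
A system consisting of three short links has a $1$-solution.
\end{lemma}

\begin{proof}
If $c$ is common, take $(c,c)$. Otherwise there are $2n$ colours and $3n$ tokens, so some colour $c$, say in $L(u)$, lies in at most one link. Such a link cannot also contain all of $L(v)$, so some $c'\in L(v)$ shares no link with $c$.
\end{proof}

Following~\cite{MPZ}, a \emph{coupling} is a partition of $L(u)\cup L(v)$ into $n$ \emph{couples}. A couple $p$ consists either of one common colour $p_u=p_v$, or of private colours $p_u\in L(u)$ and $p_v\in L(v)$. Any $d$ couples whose weights sum to at most $d$ in each link give a $d$-solution.

Suppose that the system is full, and that link $1$ is short and contains all common colours. Then the number of private colours of $L(u)$ in link $1$ equals the number of private colours of $L(v)$ outside it. So there is a coupling with $w_1(p)=1$ for every couple $p$. We call it a coupling \emph{along link $1$}.

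The pattern in the next lemma also arises in the analyses of theta graphs in~\cite{MPZ,XZ1}. Vectors are compared coordinatewise.

\begin{lemma}\label{lem:vectors}
Let $n\ge4$ be even. Consider $n$ vectors in $\{0,1,2\}^3$ with sum $(n,n,n)$, no two of which have sum at most $(2,2,2)$. Then, apart from at most one vector $(1,1,1)$, they can be partitioned into copies of one of the triples
\[
\Delta=\{(2,0,1),(1,2,0),(0,1,2)\},\qquad
\Delta'=\{(2,1,0),(0,2,1),(1,0,2)\}.
\]
\end{lemma}

\begin{proof}
Subtract $(1,1,1)$ from every vector, so that the sum is zero. If $(-1,-1,t)$ occurs, then some other vector has last entry at most $-t$, and these two have nonpositive sum. If $(-1,0,0)$ occurs, then every other vector has a $1$ among its last two entries. These entries must then be $(1,-1)$ or $(-1,1)$, equally often, which is impossible as $n-1$ is odd.

By symmetry, the entries of each vector have nonnegative sum, and hence sum zero. At most one vector is zero. The others have the form $e_i-e_j$, and we view them as arcs $ij$ on three vertices. Every vertex has equal indegree and outdegree, and no two arcs are opposite. So the arcs form copies of one directed triangle.
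\end{proof}

Interchanging two coordinates interchanges $\Delta$ and $\Delta'$.

\section{$(12m,6m)$-choosable Theta Graphs}\label{sec:theta}

Throughout this section, $\ell$ is a positive multiple of $6$.

\begin{lemma}\label{lem:I}
If $k\ge0$ is even, then every system of type I and order $k+\ell$ has a $k$-solution.
\end{lemma}

\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. Assume that the system is full. If it has a $2$-solution, apply the induction hypothesis to a residual. Otherwise Lemma~\ref{lem:vectors} applies to the weight vectors of any coupling. The order is congruent to $k$ modulo $3$. So we can choose $k$ couples consisting of whole triples and, if it is present, the couple of weight $(1,1,1)$. They have weight $k$ in each link.
\end{proof}

For type II we first describe the systems with no $1$-solution. A \emph{block of order $d$} is a set $B$ of colours with $|B\cap L(u)|=|B\cap L(v)|=d$ and $w_i(B)=d$ for every $i$. Disjoint blocks of total order $k$ give a $k$-solution.

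\begin{lemma}\label{lem:blocks}
In a system of type II with no $1$-solution, the following hold.
\begin{enumerate}[(i)]
\item No token is idle, private colours have total weight $2$, and common colours have total weight $4$.
\item The colours can be partitioned into blocks of orders $2$ and $3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $n$ be the order and $h$ the number of common colours, so that there are $2(n-h)$ private colours. Every common colour $z$ has $w_4(z)=2$, since $(z,z)$ is not a solution. Also, every colour of $L(u)$ shares a link with every colour of $L(v)$.

If a private colour lay in only one link, then that link would also contain the entire opposite list, and so would have more than $n$ tokens. Hence private colours have total weight at least $2$.

Let $z$ be common. Every private colour shares a link with $z$. If $z$ lay only in link $4$, then that link would have at least $2(n-h)+2h=2n$ tokens. If $z$ lay in exactly two links, then these would have at least $2n+1$ tokens between them. Both are impossible, so $z$ has total weight at least $4$. These bounds account for all $4n$ tokens, and (i) follows.

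Each private colour now lies in exactly two links. Regard it as an edge of a multigraph on $\{1,2,3,4\}$, with multiplicities $\mu$. Each common colour misses exactly one short link; let $h_i$ of them miss link $i$. For $\{i,j,k\}=\{1,2,3\}$, links $j$ and $k$ together have as many tokens as links $i$ and $4$. This gives
\[
\mu(jk)=\mu(i4)+h_j+h_k.
\]
So the colours can be partitioned into \emph{units} of two kinds. A unit of the first kind consists of edges $jk$ and $i4$, and has weight $1$ in every link. A unit of the second kind consists of edges $ij$ and $ik$ and a common colour missing link $i$, and has weight $2$ in every link.

Call a unit a \emph{$u$-unit} or a \emph{$v$-unit} if both its edges belong to $L(u)$ or to $L(v)$ respectively, and \emph{mixed} otherwise. A mixed unit of the first kind would be a $1$-solution. Hence mixed units are of the second kind, and are blocks of order $2$.

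Any two units of the second kind contain parallel edges. If one is a $u$-unit and the other is a $v$-unit, exchanging these edges makes both mixed. Do this for as long as possible. There are equally many $u$-units and $v$-units, and we pair them off. Each pair contains at most one common colour, so it is a block of order $2$ or $3$.
\end{proof}

\begin{lemma}\label{lem:II}
If $k\ge2$, then every system of type II and order $k+\ell$ has a $k$-solution.
\end{lemma}

\begin{proof}
Suppose first that there is no $1$-solution. Group the blocks of order $2$ in threes and those of order $3$ in twos, as far as possible. The ungrouped blocks have total order $t\in\{0,2,3,4,5,7\}$, and $t\equiv k\pmod6$. Since $k\ge2$, we have $t\le k$. These blocks and $(k-t)/6$ of the groups give a $k$-solution.

Now let $(c,c')$ be a $1$-solution, with $c=c'$ if possible. For $k\ge3$ we apply induction to a residual. So let $k=2$. We may assume that no residual of $(c,c')$ has a $1$-solution. Then Lemma~\ref{lem:blocks} applies to all of them.

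We claim that $(c,c')$ hits every link. Otherwise we may delete any token of some link in forming a residual. Take one residual; its $\ell+1$ tokens in that link are non-idle, and at most two have any given colour. Restore the deleted token and delete one of a different colour instead. The new residual has the same lists, but one colour has smaller total weight. This contradicts Lemma~\ref{lem:blocks}(i).

Hence every deleted token has colour $c$ or $c'$. At most one of these colours remains in a list of the residual. This is clear if $c=c'$. If $c\ne c'$, then all common colours have $w_4=2$ by our choice, so $c$ and $c'$ cannot both be common.

The residual has order $\ell+1\equiv1\pmod3$, so at least two of its blocks have order $2$. One of these contains neither $c$ nor $c'$. Its colours have lost no tokens, so it gives a $2$-solution of the original system.
\end{proof}

\begin{corollary}\label{cor:positive}
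If $6$ divides $m$, then every graph in $\mathcal G_6$ is $(2m,m)$-choosable.
\end{corollary}

\begin{proof}
When the paths have even length, take $k=\ell=m$ in Lemmas~\ref{lem:I} and~\ref{lem:II}, and apply Lemma~\ref{lem:reduce}. The remaining case follows from Lemma~\ref{lem:minor}, since $\Theta_{2r-1,2s-1,2t-1}$ is a strong minor of $\Theta_{2r,2s,2t}$.
\end{proof}

\section{The Exceptional Graphs}\label{sec:exceptional}

We show that every system of type III, IV, V or VI and of even order $n\ge4$ has a $2$-solution. In this section a \emph{counterexample} is a full system of even order $n\ge4$ with no $2$-solution. We write $X(c)$ for the set of short links in which the colour $c$ lies.

\begin{lemma}\label{lem:zero}
In a counterexample of type III or IV, every common colour $z$ has $w_4(z)\ge1$.
\end{lemma}

\begin{proof}
Suppose that $w_4(z)=0$. Form a residual of $(z,z)$ for the three short links. When there is a choice, delete a token whose colour has least $w_4$. By Lemma~\ref{lem:short} this residual has a $1$-solution $(c,c')$. Then $(\{z,c\},\{z,c'\})$ hits at most two tokens of each short link.

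If $w_4=w_i$ for some $i\le3$, then this pair is a $2$-solution. Otherwise each short link contains a colour with $w_4=0$, so only tokens of such colours were deleted. The bound $w_4\le w_1+w_2$, or $w_4\le2w_1$, therefore still holds with the residual weights on the right. Thus $w_4(\{c,c'\})\le2$, and again the pair is a $2$-solution.
\end{proof}

\begin{lemma}\label{lem:III}
There is no counterexample of type III.
\end{lemma}

\begin{proof}
Two common colours with $w_4\le1$ would give a $2$-solution. So all common colours but at most one have $w_4=2$, and lie in links $1$ and $2$. By Lemma~\ref{lem:zero} and symmetry, we may assume that the exception lies in link $1$.

Take a coupling along link $1$. Every couple $p$ satisfies $w_4(p)\le1+w_2(p)$. Call $p$ \emph{high} if $w_2(p)=2$ and \emph{low} if $w_2(p)=0$. There are equally many high and low couples. Choose the coupling to minimize this number, and subject to that, to minimize $\sum_pw_4(p)^2$.

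The \emph{side} of a couple of private colours is the list containing its colour in link $1$. Two couples on the same side may exchange partners. Doing so with a high and a low couple would make both have $w_2=1$. So if some low couple is private, then all high couples are on the side opposite to it. If no low couple is private, then there is at most one high couple. In either case all high couples are on the same side. It follows that no two of them have $w_4=3$ and $w_4=0$, since an exchange would replace these weights by $2$ and $1$.

Suppose that some couple has $w_4=3$. It is high, so all high couples have $w_4\ge1$. The vectors $(w_2,w_3,w_4-w_2+1)$ of the couples then lie in $\{0,1,2\}^3$ and have sum $(n,n,n)$. One of them has two entries equal to $2$. By Lemma~\ref{lem:vectors}, two of them have sum at most $(2,2,2)$. These two couples together satisfy $w_3\le2$ and $w_4\le w_2\le2$, so they give a $2$-solution.

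Hence Lemma~\ref{lem:vectors} applies to the vectors $(w_2,w_3,w_4)$. The vector $(0,1,2)$ cannot occur, so there are couples $p,q,r$ with vectors $(2,1,0)$, $(0,2,1)$, $(1,0,2)$. Both $p$ and $q$ are private, and they are on opposite sides. Their two colours outside link $1$ therefore belong to different lists. In the four links these two colours together have weight at most $(0,1,2,0)$, while $r$ has weight $(1,1,0,2)$. This gives a $2$-solution.
\end{proof}

\begin{lemma}\label{lem:along}
In a counterexample of type IV, V or VI, some common colour misses link $1$. In particular, there is no counterexample of type IV.
\end{lemma}

\begin{proof}
Otherwise take a coupling along link $1$, and apply Lemma~\ref{lem:vectors} to the vectors $(w_2,w_3,w_4)$. We may assume that the triples are copies of $\Delta$: interchange links $2$ and $3$ in types IV and V, or $u$ and $v$ in type VI, if necessary.

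It suffices to find a $1$-solution or a $2$-solution within each triple. Indeed, as $n\ge4$, there is either a second triple or a couple of weight $(1,1,1,1)$, which is itself a $1$-solution. So let $p,q,r$ have vectors $(2,0,1)$, $(1,2,0)$, $(0,1,2)$. The couple $p$ is private, and in types IV and V so is $q$.

In types IV and V, if $w_1(p_v)=0$, then $w_4(p_v)=0$ and $(\{q_u,r_u\},\{p_v,r_v\})$ is a $2$-solution. In type IV we may assume that $w_1(p_v)=0$, by the symmetry between $u$ and $v$. In type V the other possibility is $w_1(p_u)=0$, and then $(p_u,r_v)$ is a $1$-solution.

In type VI, if $w_1(p_u)=0$, then $(\{p_u,r_u\},\{q_v,r_v\})$ is a $2$-solution. Otherwise $w_1(p_v)=0$, and $(r_u,p_v)$ is a $1$-solution.

The last statement follows from Lemma~\ref{lem:zero}, as $w_4\le2w_1$ in type IV.
\end{proof}

For a loop at $u$ in a full system, equally many colours of $L(u)$ have weights $0$ and $2$. Consequently, any $2$-subset of $L(u)$ that contains a colour of least weight has weight at most $2$. The same holds at $v$.

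\begin{lemma}\label{lem:V}
There is no counterexample of type V.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:along} and symmetry, for each $i\le3$ some common colour $z_i$ misses link $i$. Let $c$ be any colour minimizing $w_4$ on $L(u)$.

If $z$ is common and $y\in L(v)-\{z\}$, then $X(z)$ meets $X(y)$. Otherwise $T=\{z,y\}$ and a $2$-set $S$ containing $z$ and $c$ would form a $2$-solution. Thus $X(z_i)$ is not empty, and comparison with $z_j$ shows that it is not $\{j\}$. So $X(z_i)=\{1,2,3\}-\{i\}$. It follows that $|X(y)|\ge2$ for all $y\in L(v)$.

If $c$ is common, then $S=T=\{c,z_i\}$ is a $2$-solution for any $z_i\ne c$. If $c$ is private and misses a short link $i$, then $(\{c,z_j\},\{z_j,z_k\})$ is a $2$-solution, where $\{i,j,k\}=\{1,2,3\}$. So every choice of $c$ is private and has $|X(c)|=3$. In particular $w_4$ is not constant on $L(u)$, and $w_4(c)=0$.

Call $x\in L(u)$ \emph{free} if $w_4(x)=1$ and either $x$ is common or $X(x)=\emptyset$. At most one colour is free. Otherwise let $S$ consist of two free colours, and let $T$ be any $2$-set containing the common colours of $S$; this is a $2$-solution. Hence at least two of the $z_i$ have $w_4=2$, and so there are at least two choices of $c$.

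Every private colour has total weight at least $2$, and every common colour at least $4$, except that a free colour may fall short by $1$. Each choice of $c$ has total weight $3$. Thus there are at least $4n+1$ tokens, a contradiction.
\end{proof}

\begin{lemma}\label{lem:VI}
There is no counterexample of type VI.
\end{lemma}

\begin{proof}
A common colour lying in neither short link can be replaced by two private colours without affecting solutions. So assume that there is none. Call $x$ an \emph{$i$-colour} if $X(x)=\{i\}$. There are equally many $1$-colours and $2$-colours. By Lemma~\ref{lem:along} and symmetry, there is a common $i$-colour $z_i$ for $i=1,2$.

Let $c$ minimize $w_3$ on $L(u)$, and let $c'$ minimize $w_4$ on $L(v)$.

\smallskip
\emph{Claim 1. For all such choices, $c\ne c'$ and $X(c)=X(c')=\{1,2\}$.}
Otherwise we may assume that $w_1(\{c,c'\})\le1$. If $z_1\notin\{c,c'\}$, then $(\{c,z_1\},\{c',z_1\})$ is a $2$-solution. So $z_1\in\{c,c'\}$, and hence $w_2(\{c,c'\})\le1$. The same argument now gives $z_2\in\{c,c'\}$. But then $S=T=\{z_1,z_2\}$ is a $2$-solution. This proves the claim. In particular, both minima are $0$.

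\smallskip
A colour is \emph{cheap at $u$} if it belongs to $L(u)$ and has $w_3\le1$. Define \emph{cheap at $v$} in the same way, using $w_4$. At least $n/2\ge2$ colours are cheap at each vertex. Call a colour \emph{free} if it is common and cheap at both vertices, or if it is private, cheap at its vertex, and in no short link.

A common free colour forms a $1$-solution with itself. A private free colour forms one with every colour that is cheap at the opposite vertex. Since there is no $2$-solution, a free colour must occur in every $1$-solution. It follows that at most one colour is free.

\smallskip
\emph{Claim 2. If a common $i$-colour $z$ is cheap at $u$, then every colour cheap at $u$ lies in link $i$, and $z$ is not cheap at $v$. The same holds with $u$ and $v$ interchanged.}
If $x$ were cheap at $u$ and missed link $i$, then $(\{z,x\},\{z,c'\})$ would be a $2$-solution. Next, $w_3(z)=1$ by Claim~1. Since $n$ is even, an even number of colours have $w_3=1$, so at least $n/2+1$ colours are cheap at $u$. If $z$ were also cheap at $v$, the same would hold there, and no other colour would be cheap at both vertices. Link $i$ would then contain $n+1$ colours. This proves the claim.

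\smallskip
The \emph{excess} of a colour is its total weight minus $2$ if it is private, and minus $4$ if it is common. The excesses sum to $0$. The two claims give the following facts.
\begin{itemize}
\item A colour that is not free has nonnegative excess.
\item A free colour has excess at least $-1$.
\item An $i$-colour is not free. Its excess is $0$ if it is cheap at some vertex, and $1$ otherwise.
\end{itemize}
So at most one colour has positive excess, and by symmetry we may assume that $z_1$ is cheap at $u$. Then no $2$-colour is cheap at $u$. By parity, some colour $x\ne z_1$ has $w_3(x)=1$. It lies in link $1$.

Suppose that some $2$-colour $y$ is cheap at $v$. Then $(z_1,y)$ is a $1$-solution, so no colour is free and all excesses are $0$. This forces $x$ to be a $1$-colour. Hence there are at least two $2$-colours, and all of them are cheap at $v$. Two of them form a $2$-solution with $S=\{z_1,x\}$.

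So every $2$-colour has excess $1$. Then $z_2$ is the only $2$-colour and $z_1$ is the only $1$-colour, whence $X(x)=\{1,2\}$. If $x$ were not free, it would be a second colour of positive excess. So $x$ is the free colour, and it has excess $-1$. This means that $x$ is common and $w_4(x)=0$. Now $S=T=\{z_1,x\}$ is a $2$-solution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ert}]
Let $m$ be even. We must show that every $(4,2)$-choosable graph is $(2m,m)$-choosable. A vertex of degree $1$ can always be coloured last, so it suffices to treat the cores in Theorem~\ref{thm:cranston}. Those that are $2$-choosable or in $\mathcal G_2$ are covered by~\cite{TV,TV2,XZ1}.

By Lemmas~\ref{lem:III}--\ref{lem:VI}, every system of type III--VI and of even order at least $4$ has a $2$-solution. Starting from order $2m$, take $m/2$ successive $2$-solutions, using Lemma~\ref{lem:residual} to preserve the type. Together they form an $m$-solution. Lemma~\ref{lem:reduce} now covers the exceptional graphs.
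\end{proof}

\section{Non-$(2m,m)$-choosable Graphs}\label{sec:bad}

Alon, Tuza and Voigt~\cite{ATV} obtain list colourings by splitting a regular hypergraph into regular parts. We use a weighted count to construct lists for which every colouring gives such a splitting, and a congruence to rule the splitting out.

Let $G$ be bipartite with vertex set $V$ and parts $U,W$. Fix a positive function $\lambda$ on $V$. A set $C\subseteq V$ is \emph{balanced} if $G[C]$ has a connected spanning subgraph with positive edge weights whose sum at each $x\in C$ is $\lambda(x)$. A family of sets, with repetitions allowed, is \emph{$d$-regular} if every vertex of $G$ belongs to exactly $d$ members.

\begin{lemma}\label{lem:split}
If $G$ is $(2m,m)$-choosable, then every $2m$-regular family of balanced sets has an $m$-regular subfamily.
\end{lemma}

\begin{proof}
Use the members of the family as colours, and let $L(x)$ consist of those containing $x$. In an $(L,m)$-colouring, let $I_C\subseteq C$ be the set of vertices receiving the colour $C$. The weighted subgraph on $C$ has total edge weight $\lambda(C)/2$. Since $I_C$ is independent, $\lambda(I_C)\le\lambda(C)/2$. Equality requires $I_C$ to meet every edge of that connected subgraph, and so forces $I_C$ to be $C\cap U$ or $C\cap W$. Now
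\[
m\lambda(V)=\sum_C\lambda(I_C)\le\frac12\sum_C\lambda(C)=m\lambda(V),
\]
so equality holds for every $C$. The members with $I_C=C\cap U$ cover each vertex of $U$ exactly $m$ times, and each vertex of $W$ exactly $2m-m$ times.
\end{proof}

\begin{lemma}\label{lem:three}
Let $\mathcal C$ be a $3$-regular family of balanced sets. Suppose that
\begin{enumerate}[(i)]
\item some $f\colon V\to\mathbb Z_3$ has $f(V)\ne0$ and $f(C)=0$ for all $C\in\mathcal C$;
\item $V$ is balanced;
\item some subfamily $\mathcal D$ satisfies $\sum_{C\in\mathcal D}1_C=1_V+1_N$, where $N$ is balanced.
\end{enumerate}
If $3$ does not divide $m$, then $G$ is not $(2m,m)$-choosable.
\end{lemma}

\begin{proof}
If $m\equiv2\pmod3$, take $(2m-1)/3$ copies of $\mathcal C$ and one copy of $V$. Summing $f$ over an $m$-regular subfamily would give $mf(V)\in\{0,f(V)\}$, which is false.

If $m\equiv1\pmod3$, take $(2m+1)/3$ copies of $\mathcal C$ and replace one copy of $\mathcal D$ by $N$. Since $f(N)=-f(V)$, an $m$-regular subfamily would give $mf(V)\in\{0,-f(V)\}$, which is also false.

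Both families are $2m$-regular, so Lemma~\ref{lem:split} applies.
\end{proof}

Table~\ref{tab} lists the graphs that we need. One part of each graph consists of letters and the other of digits. The entry $a{:}123$ means that $a$ has neighbours $1,2,3$, and sets of vertices are written as words. The values of $\lambda$ and $f$ are given in the order $a,b,\dots\mid1,2,\dots$. The members of $\mathcal D$ are underlined. Most of the families were extracted from the $4$-list assignments in~\cite{MPZ,Cranston}.

\begin{table}[ht]
\centering\footnotesize
\renewcommand{\arraystretch}{1.25}
\[
\begin{array}{l|l|l|l}
G&\text{neighbours (above), family }\mathcal C\text{ (below)}&\lambda\text{ (above), }f\text{ (below)}&N\\\hline
\Theta_{3,3,3}&a{:}123\quad b{:}14\quad c{:}24\quad d{:}34&3222\mid2223&abc134\\
&abd124,\ \un{abc234},\ \un{acd134},\ \un{b1},\ c2,\ d3&1021\mid0120&\\\hline
\Theta_{2,2,2,4}&a{:}1234\quad b{:}1235\quad c{:}45&221\mid11111&b13\\
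&ab2345,\ a12,\ \un{a13},\ \un{b23},\ \un{b15},\ \un{c4},\ c4,\ c5&102\mid20011&\\\hline
K_{2,5}&a,b{:}12345&32\mid11111&a134\\
&\un{a123},\ \un{a145},\ a245,\ b12,\ \un{b34},\ b35&10\mid00211&\\\hline
K_{3,3}&a,b,c{:}123&111\mid111&b2\\
&a1,\ \un{bc12},\ bc13,\ \un{ab23},\ ac23&100\mid211&\\\hline
H_1&a{:}123\quad b{:}12\quad c{:}23\quad d{:}13&3111\mid222&ac12\\
&\un{ad12},\ \un{ac13},\ ab23,\ bd1,\ \un{bc2},\ cd3&1012\mid120&\\\hline
H_2&a{:}1234\quad b{:}12\quad c{:}23\quad d{:}34&4111\mid2221&a12\\
&\un{abd123},\ ab134,\ \un{ac124},\ bc2,\ cd3,\ d4&1120\mid0010&\\\hline
H_3&a{:}1234\quad b{:}123\quad c{:}34&221\mid1121&b3\\
&\un{ab234},\ \un{bc13},\ ac23,\ a14,\ b12,\ c4&100\mid2110&\\\hline
H_4&a{:}12\quad b{:}123\quad c{:}234\quad d{:}34&1232\mid1232&b2\\
&a1,\ a1,\ bc34,\ \un{bc124},\ \un{abd23},\ cd23,\ d4&0001\mid0112&\\\hline
H_5&a{:}123\quad b{:}124\quad c,d{:}34&2211\mid1122&ac13\\
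&\un{abc134},\ abd234,\ \un{a12},\ b12,\ \un{cd3},\ cd4&1100\mid1100&\\\hline
H_6&a{:}123\quad b{:}124\quad c{:}34\quad d{:}15\quad e{:}25&22111\mid22111&ad13\\
&\un{ade12},\ \un{ab134},\ ab12,\ be24,\ \un{c3},\ c3,\ c4,\ \un{d5},\ d5,\ e5&10200\mid02110&\\\hline
R&a{:}1234\quad b{:}125\quad c{:}345&344\mid22223&\\
&ac135,\ ac245,\ ab145,\ ab235,\ b12,\ b12,\ c34,\ c34&120\mid20130&
\end{array}
\]
\caption{Regular families of balanced sets. The function $f$ is taken modulo $4$ for $R$, and modulo $3$ otherwise.}\label{tab}
\end{table}

\begin{lemma}\label{lem:table}
If $3$ does not divide $m$, then none of the first ten graphs in Table~\ref{tab} is $(2m,m)$-choosable. If $m\equiv2\pmod4$, then $R$ is not $(2m,m)$-choosable.
\end{lemma}

\begin{proof}
We first check that the listed sets, including the sets $N$, are balanced. Most induce trees, in which the edge weights are found by working inward from the leaves. For example, $abd124$ in the first row induces the path $2,a,1,b,4,d$, with edge weights $2,1,1,1,2$. The sets that do not induce trees are weighted as follows.
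\begin{itemize}
\item The $4$-cycles in $K_{3,3}$ have weight $1/2$ on each edge, and $ab12$ in $H_6$ has weight $1$ on each edge.
\item For $abd123$ in $H_2$, the edges $a1,a2,a3,b1,b2,d3$ have weights $\frac32,\frac32,1,\frac12,\frac12,1$.
\item For $ab234$ in $H_3$, the edges $a2,a3,a4,b2,b3$ have weights $\frac12,\frac12,1,\frac12,\frac32$.
\item In the two $6$-cycles of $H_5$, the edges $a3$ and $b4$ have weight $3/2$, and the others have weight $1/2$.
\end{itemize}

In the first ten rows, $3$-regularity and conditions (i) and (iii) of Lemma~\ref{lem:three} are verified by adding the entries. In each of these rows the weighted subgraphs of the members of $\mathcal C$ have connected union. Adding their edge weights and dividing by $3$ shows that $V$ is balanced. So Lemma~\ref{lem:three} applies.

For $R$, the family $\mathcal C$ is $4$-regular. Modulo $4$ we have $f(V)=1$ and $f(C)=0$ for all $C\in\mathcal C$. So $m/2$ copies of $\mathcal C$ can have an $m$-regular subfamily only if $4$ divides $m$. Now apply Lemma~\ref{lem:split}.
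\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Corollary~\ref{cor:positive} gives one direction. Conversely, let $G\in\mathcal G_6$ be $(2m,m)$-choosable. Since $G$ is not $2$-choosable, $m$ is even~\cite{Voigt}. Since $G$ has $\Theta_{3,3,3}$ or $\Theta_{2,2,2,4}$ as a strong minor, Lemmas~\ref{lem:minor} and~\ref{lem:table} show that $3$ divides $m$.
\end{proof}

For Theorem~\ref{thm:twoconn} we use the two structural lemmas in Section~2 of~\cite{Cranston}, which combine to give the following statement.

\begin{lemma}[Cranston~\cite{Cranston}]\label{lem:structure}
Every $2$-connected bipartite graph $G$ satisfies one of the following.
\begin{enumerate}[(i)]
\item $G$ is an even cycle, $K_{2,4}$, $\Theta_{2,2s,2t}$ or $\Theta_{1,2s+1,2t+1}$, where $s,t\ge1$.
\item $G$ has one of $\Theta_{3,3,3}$, $\Theta_{2,2,2,4}$, $K_{2,5}$, $K_{3,3}$, $H_1,\dots,H_5$, $R$ as a strong minor.
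\item $G$ is obtained from $K_{3,3}-e$ by replacing edges with paths of odd length.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:twoconn}]
Theorem~\ref{thm:ert} gives one direction. Conversely, let $G$ be $2$-connected and $(2m,m)$-choosable. Giving all vertices the same list shows that $G$ is bipartite, so Lemma~\ref{lem:structure} applies. The graphs in (i) are $(4,2)$-choosable. Case (ii) is excluded by Lemmas~\ref{lem:minor} and~\ref{lem:table}.

In (iii), view $K_{3,3}-e$ as a $4$-cycle with two diagonal paths of length $2$. If an edge of the $4$-cycle is lengthened, then its ends are joined by three internally disjoint odd paths of length at least $3$. So $\Theta_{3,3,3}$ is a strong minor of $G$. If both diagonals are lengthened, then $H_6$ is a strong minor of $G$. Both possibilities are excluded as before. Hence $G$ is an exceptional graph of kind (a), and is $(4,2)$-choosable.
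\end{proof}

\section{Multiples of Four: A Conjecture}\label{sec:conj}

We have not characterized the $(2m,m)$-choosable graphs with cut vertices for any even $m>2$, nor the $2$-connected ones when $m$ is a multiple of $4$ or $6$. However, the last proof uses the condition $m\equiv2\pmod4$ only for the graph $R$. So if $4$ divides $m$ and $3$ does not, then every $2$-connected $(2m,m)$-choosable graph either is $(4,2)$-choosable or has $R$ as a strong minor. We expect that the second alternative does occur.

\begin{conjecture}
The graph $R$ is $(2m,m)$-choosable if and only if $4$ divides $m$.
\end{conjecture}

The necessity follows from Lemma~\ref{lem:table} and Voigt's theorem for odd $m$. We have no proof of the sufficiency.

\end{document}
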